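\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[The unweighted Kato estimate]{A short proof of the unweighted Kato
estimate for degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J70, 42B20, 42B37, 47B44}
\keywords{Muckenhoupt weights, degenerate elliptic operators, Kato problem,
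square functions, good-$\lambda$ inequalities}

\begin{abstract}
Let $L_w=-w^{-1}\Div(wA\nabla)$, where $w\in A_2$ and $A$ is a bounded,
complex, uniformly elliptic matrix. Cruz-Uribe, Martell and Rios gave
conditions on $w$ under which
\[
\|L_w^{1/2}f\|_{L^2(\rn)}\approx\|\nabla f\|_{L^2(\rn)}.
\]
We derive their theorem directly from the Kato estimate on $L^2(w)$, without
developing an $L^p(w)$ theory for $L_w$. Both inequalities come from one
square function estimate on $L^2(w)$ and one good-$\lambda$ inequality. The
proof needs less than the original hypotheses: for $w=|x|^{-\gamma}$ it
covers $-\epsilon<\gamma<\min\{2,\frac n2\}$, in place of
$-\epsilon<\gamma<\frac{2n}{n+2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the operators $L_w=-w^{-1}\Div(wA\nabla)$ on $\rn$,
$n\ge2$. Here $w$ is a Muckenhoupt $A_2$ weight and $A$ is a measurable
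complex matrix such that
\[
\lambda|\xi|^2\le\RE A(x)\xi\cdot\bar\xi,\qquad
|A(x)\xi\cdot\bar\eta|\le\Lambda|\xi||\eta|,\qquad
\xi,\eta\in\mathbb C^n,\ \text{a.e. }x.
\]
Their study goes back, for real symmetric $A$, to Fabes, Kenig and
Serapioni~\cite{FKS}. Kato's square root problem was solved for $w\equiv1$ by
Auscher, Hofmann, Lacey, McIntosh and Tchamitchian~\cite{AHLMT}. Cruz-Uribe
and Rios~\cite{CR} (see also~\cite{ARR}) extended the solution to all
$w\in A_2$, in the form
\begin{equation}\label{eq:wkato}
\|L_w^{1/2}f\|_{L^2(w)}\approx\|\nabla f\|_{L^2(w)},\qquad f\in H^1(w).
\end{equation}

Cruz-Uribe, Martell and Rios~\cite{CMR} then asked when the weight can be
removed from the norms, that is, when
\begin{equation}\label{eq:kato}
\|L_w^{1/2}f\|_{L^2(\rn)}\approx\|\nabla f\|_{L^2(\rn)},\qquad f\in H^1(\rn).
\end{equation}
(The operator $L_w^{1/2}$ is extended from $C_c^\infty$ to $H^1(\rn)$ by
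density.) They proved \cite[Theorem~11.11]{CMR} that \eqref{eq:kato} holds if
\begin{equation}\label{eq:old}
r_w<\frac{q_+(L_w)}2,\qquad
s_w>\max\Big\{\Big(\frac2{r_w}\Big)',\ \frac n2\,r_w+1\Big\}.
\end{equation}
The numbers $r_w\ge 1$ and $s_w$ are the critical Muckenhoupt and reverse
H\"older exponents of $w$, and $q_+(L_w)$ is the critical exponent for the
gradient of the semigroup; see Section~\ref{sec:prelim}. Their proof first
builds a theory on $L^p(w)$ and $L^p(v\,dw)$ for the semigroup, the functional
calculus, square functions, the reverse inequality, the Hodge projection and
the Riesz transform, and then sets $p=2$ and $v=w^{-1}$.

Our purpose is to show that none of this theory is needed for \eqref{eq:kato}.
Put $s(n)=\max\{2,n/2\}$.

\begin{theor}\label{thm:main}
If $w\in A_2\cap RH_{s(n)}$ and $r_w<q_+(L_w)/2$, then \eqref{eq:kato} holds.
\end{theor}

As in the proof in~\cite{CMR}, the constants depend on $n$, $\lambda$,
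$\Lambda$, $w$ and on the off-diagonal bounds supplied by the hypothesis on
$q_+(L_w)$. In the following cases no information about $A$ is needed beyond
its ellipticity.

\begin{corol}\label{cor:main}
The estimate \eqref{eq:kato} holds in each of the following cases, with
constants depending only on $n$, $\lambda$, $\Lambda$ and the indicated
weight classes and weight constants.
\begin{enumerate}
\item $w\in A_1\cap RH_{s(n)}$.
\item $w\in A_{1+\epsilon}\cap RH_{s(n)}$, $[w]_{A_2}\le\Theta$ and
$0\le\epsilon<\epsilon_0$, where $\Theta\ge1$ is arbitrary and
$\epsilon_0=\epsilon_0(\Theta,n,\Lambda/\lambda)\in(0,\frac1{2n}]$.
\item $w=|x|^{-\gamma}$ and $-\epsilon_1<\gamma<\min\{2,\frac n2\}$, where
$\epsilon_1=\epsilon_1(n,\Lambda/\lambda)\in(0,\frac12)$.
\end{enumerate}
\end{corol}

Since $s(n)\le\frac n2+1$, condition \eqref{eq:old} implies the hypothesis of
Theorem~\ref{thm:main}. The two results therefore contain
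\cite[Theorems~1.2 and~11.11]{CMR}, including all the special cases listed
there. For $n\ge3$ they are strictly stronger, as
$\frac{2n}{n+2}<\min\{2,\frac n2\}$. The later papers \cite{ACMP,Zh}, on the
regularity problem and on operators of higher order, rely on the methods
of~\cite{CMR} and keep the endpoint $\frac{2n}{n+2}$ in the second order case.

The idea of the proof is the following. If $G$ is supported in a closed set
$E$, then the factor $e^{2\dist(x,E)/t}$ can be inserted at no cost into the
$L^2(w)$ square function estimates for $G$. This follows from the semigroup
law and the Cauchy--Schwarz inequality. By duality it bounds the small scales
of $\nabla f$ on the set where a maximal function of $L_w^{1/2}f$ is bounded,
and also the small scales of $L_w^{1/2}f$ on the set where a maximal function
of $\nabla f$ is bounded. The large scales have higher integrability. A
good-$\lambda$ inequality for Lebesgue measure then gives both halves of
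\eqref{eq:kato} at once.

From the literature we take \eqref{eq:wkato}, McIntosh's functional calculus
on Hilbert space, the weighted Poincar\'e inequality, Gehring's lemma and
textbook facts. These are also starting points of~\cite{CMR}. No result
of~\cite{CMR} is used, and we do not reprove its $L^p(v\,dw)$ estimates.

Section~\ref{sec:prelim} collects the background. The square function
estimate is in Section~\ref{sec:square}, and Section~\ref{sec:whitney}
contains a real-variable statement that does not involve $L_w$. The two are
combined in Section~\ref{sec:local}. Section~\ref{sec:gehring}, which is
needed only for the corollary, gives higher integrability for the gradient of
the semigroup. The main results are proved in Section~\ref{sec:kato}.

Several of our devices are borrowed. The good-$\lambda$ argument is of the
kind developed by Caffarelli and Peral~\cite{CP}, Auscher, Coulhon, Duong and
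Hofmann~\cite{ACDH}, Shen~\cite{Shen}, and Auscher and Martell~\cite{AM1}; for
a sparse counterpart see~\cite{BFP}. Separating scales with
$(I-e^{-r^2L})^m$ is a technique of \cite{BK,HM,ACDH} that is used throughout
\cite{CMR}. Proposition~\ref{prop:whitney}(b) is a Lipschitz truncation as
in~\cite{AF}, and the idea of using such a decomposition to bound $L^{1/2}$ is
Auscher's~\cite{Aus}. Proposition~\ref{prop:square} plays the part that the
Marcinkiewicz integral has in the classical theory~\cite{Stein}.
Section~\ref{sec:gehring} follows the method of Giaquinta and
Modica~\cite{GM}; in~\cite{CMR} Gehring's lemma is applied instead to null
solutions, on the way to the Hodge projection.

\section{Preliminaries}\label{sec:prelim}

Balls and cubes are closed. The radius of a ball $B$ is denoted by $r$, and
the side of a cube $Q$ by $\ell(Q)$. We write $dw=w\,dx$. The norm and inner
product of $L^2(w)$, scalar or vector valued, are $\|\cdot\|_w$ and
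$\langle\cdot,\cdot\rangle_w$, and adjoints refer to them. The norm of
$L^2(\rn)$ is $\|\cdot\|_2$. For averages we use
\[
f_B=\fint_Bf\,dx,\qquad
[f]_{B,q}=\Big(\fint_B|f|^q\,dw\Big)^{1/q},\qquad [f]_B=[f]_{B,2}.
\]
Let $M_pf=M(|f|^p)^{1/p}$, where $M$ is the uncentered maximal operator for
Lebesgue measure. The function $M_pf$ is lower semicontinuous, and $M_p$ is
bounded on $L^2(\rn)$ when $p<2$.

\subsection*{Weights}
For the classes $A_a$ and $RH_s$ we refer to~\cite{GR}. Let
$r_w=\inf\{a:w\in A_a\}$ and $s_w=\sup\{s:w\in RH_s\}$. If $1<a,s<\infty$,
then an $A_a$ weight lies in $A_{a-\delta}$ and an $RH_s$ weight lies in
$RH_{s+\delta}$, where $\delta>0$ and the new constants depend only on $n$,
the exponent and the old constants. By H\"older's inequality, for every ball
or cube $B$,
\begin{equation}\label{eq:holder}
\fint_B|f|\,dx\lesssim[f]_{B,a}\quad(w\in A_a),\qquad
\fint_B|f|\,dw\lesssim\Big(\fint_B|f|^{s'}dx\Big)^{1/s'}\quad(w\in RH_s).
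\end{equation}
In particular, if $w\in A_2\cap RH_s$ and $F\subset B$, then
\begin{equation}\label{eq:sets}
\Big(\frac{|F|}{|B|}\Big)^2\lesssim\frac{w(F)}{w(B)}
\lesssim\Big(\frac{|F|}{|B|}\Big)^{1/s'}.
\end{equation}
Thus $w(\tau B)\lesssim\tau^{2n}w(B)$ for $\tau\ge1$, and
$\int e^{-\dist(x,B)/r}dw\lesssim w(B)$ for every ball $B$.

The weighted Poincar\'e inequality of~\cite{FKS} states that if $w\in A_a$,
$1<a<\infty$, and $f\in W^{1,1}(B)$, then
\begin{equation}\label{eq:fks}
[f-f_B]_{B,b}\lesssim r\,[\nabla f]_{B,a},\qquad 1\le b\le\frac{an}{n-1}.
\end{equation}

\subsection*{Degenerate elliptic operators}
From now on $w\in A_2$. The space
$H^1(w)=\{f\in L^2(w):\nabla f\in L^2(w)\}$ is contained in $W^{1,1}_\loc$,
and $L=L_w$ is the operator on $L^2(w)$ associated with the form
$\langle A\nabla u,\nabla v\rangle_w$ on $H^1(w)$. Its adjoint is obtained by
replacing $A$ with $A^*$. We set $P_t=e^{-t^2L}$, and throughout the paper
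\[
T_t\ \text{ stands for either }\ t\nabla P_t\ \text{ or }\ t^2LP_t .
\]

The operator $L$ is injective and m-sectorial. By~\cite{Mc} it has a bounded
$H^\infty$ calculus on a sector $\Sigma=\{|\arg z|<\mu\}$ with
$\mu=\mu(\Lambda/\lambda)<\pi/2$. Uniformly bounded functions that converge
locally uniformly on $\Sigma$ give strongly convergent operators. Moreover,
\[
\int_0^\infty\|\psi(t^2L)f\|_w^2\,\frac{dt}t\lesssim\|f\|_w^2
\qquad\text{for }\psi(z)=ze^{-z}\text{ and }\psi(z)=z^{1/2}e^{-z},
\]
and the same holds for $L^*$.

\subsection*{The weighted Kato estimate}
By \cite[Theorem~1.1]{CR}, the domain of $L^{1/2}$ is $H^1(w)$, and
\eqref{eq:wkato} holds with constants depending only on $n$, $\lambda$,
$\Lambda$ and $[w]_{A_2}$. Hence $\nabla L^{-1/2}$ is bounded on $L^2(w)$.
Since $t\nabla P_t=\nabla L^{-1/2}(t^2L)^{1/2}P_t$, both choices of $T_t$
satisfy
\begin{equation}\label{eq:quad}
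\int_0^\infty\|T_t^*G\|_w^2\,\frac{dt}t\lesssim\|G\|_w^2 .
\end{equation}

\subsection*{Gaffney estimates}
The next two lemmas are well known (see \cite{Aus,CR}). We include their
short proofs; the first is Davies' perturbation argument~\cite{Dav}.

\begin{lemma}\label{lem:gaffney}
Let $\phi$ be a real Lipschitz function with $|\nabla\phi|\le K/t$, and let
$U$ be one of $P_t$, $T_t$, $T_t^*$, formed with $L$ or with $L^*$. Then
$\|e^\phi Uf\|_w\le C\|e^\phi f\|_w$ for $f\in L^2(w)$, where
$C=C(K,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
By truncation we may assume that $\phi$ is bounded, and by duality that $U$ is
$P_t$ or $T_t$. The operator $L_\phi=e^\phi Le^{-\phi}$ is associated with the
form
$\mathfrak a(u,v)=\langle A(\nabla u-u\nabla\phi),\nabla v+v\nabla\phi\rangle_w$.
If $C_0=C_0(K,\lambda,\Lambda)$ is large, then the real part and the modulus
of $\mathfrak a(u,u)+C_0t^{-2}\|u\|_w^2$ are both comparable to
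$\|\nabla u\|_w^2+t^{-2}\|u\|_w^2$. So $L_\phi+C_0t^{-2}$ is m-sectorial, with
an angle independent of $t$ and $\phi$. Consequently
$u=e^\phi P_tf=e^{-t^2L_\phi}(e^\phi f)$ satisfies
$\|u\|_w+t^2\|L_\phi u\|_w\lesssim\|e^\phi f\|_w$, and coercivity gives
$t\|\nabla u\|_w\lesssim\|e^\phi f\|_w$. Finally,
$e^\phi LP_tf=L_\phi u$ and $e^\phi\nabla P_tf=\nabla u-u\nabla\phi$.
\end{proof}

Given a ball $B$, define
\[
N_B(f)=w(B)^{-1/2}\,\big\|e^{-2\dist(\cdot,B)/r}f\big\|_w .
\]
Then $[f]_{\tau B}\le e^{2\tau}N_B(f)$ for $\tau\ge1$, and the operators in
Lemma~\ref{lem:gaffney} are bounded for the norm $N_B$, uniformly in $t\le r$.
Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put
$\chi_R=\chi(\cdot/R)$.

\begin{lemma}\label{lem:conserv}
For each $t>0$, $T_t\chi_R\to0$ in $L^2_\loc(w)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $B$ have radius $r\ge t$. Since
$sLP_s\chi_R=(s\nabla P_s^*)^*(A\nabla\chi_R)$, we have
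$N_B(sLP_s\chi_R)\lesssim1/R$ for $s\le t$. This settles the case
$T_t=t^2LP_t$. It also shows that
$P_t\chi_R=\chi_R-2\int_0^tsLP_s\chi_R\,ds\to1$ in $L^2_\loc(w)$. As
$N_B(\chi_R-1)\to0$, the gradients $\nabla P_t\chi_R$ converge in
$L^2_\loc(w)$, and their limit must be $\nabla1=0$.
\end{proof}

\subsection*{Off-diagonal estimates}
In \cite[Section~7]{CMR}, $q_+(L_w)$ is defined as the supremum of the
$q\ge2$ for which $\sqrt t\,\nabla e^{-tL}$ satisfies $L^2(w)$--$L^q(w)$
off-diagonal estimates on balls, in the sense of~\cite{AM2}. We need this
definition only at time $r^2/4$, where it gives $\theta,c>0$ such that
\[
[r\nabla P_{r/2}(f\mathbf 1_{C_j})]_{B,q}
\lesssim2^{j\theta}e^{-c4^j}[f]_{2^{j+1}B},\qquad j\ge1,
\]
with $C_1=4B$ and $C_j=2^{j+1}B\setminus2^jB$ for $j\ge2$. Summing in $j$, we
see that every $q$ with $2\le q<q_+(L_w)$ has the following property:
\begin{equation}\label{eq:G}
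[r\nabla P_{r/2}f]_{B,q}\le C_q\,N_B(f)
\qquad\text{for all balls $B$ and all $f\in L^2(w)$.}
\end{equation}

\section{Square function estimates away from the support}\label{sec:square}

The main step of the proof is a self-improvement of \eqref{eq:quad}.

\begin{prop}\label{prop:square}
Let $E\ne\emptyset$ be closed and let $d=\dist(\cdot,E)$. Suppose that
$G\in L^2(w)$ vanishes outside $E$, and set $F_t=T_t^*G$ and
\[
H=\int_0^\infty\frac dt\,e^{d/t}\big(|F_t|+t|\nabla F_t|\big)\,\frac{dt}t .
\]
Then $\|H\|_w\lesssim\|G\|_w$, uniformly in $E$.
\end{prop}

\begin{proof}
Let $X(t)=\|e^{2d/t}(|F_t|+t|\nabla F_t|)\|_w$. By the semigroup law,
$F_{2t}$ equals $2P^*_{\sqrt3\,t}F_t$ or $4P^*_{\sqrt3\,t}F_t$. Two
applications of Lemma~\ref{lem:gaffney} with $\phi=d/t$ give
\[
X(2t)\lesssim\|e^{d/t}F_t\|_w\lesssim\|e^{d/t}G\|_w=\|G\|_w ,
\]
so $X$ is bounded. The first of these inequalities and the Cauchy--Schwarz
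inequality give
\[
X(2t)^2\le CX(t)\|F_t\|_w\le\tfrac12X(t)^2+C\|F_t\|_w^2 .
\]
Hence, by \eqref{eq:quad}, for $0<\delta<1/2$,
\[
\int_\delta^{1/\delta}X(t)^2\frac{dt}t
\le\int_\delta^{2\delta}X(t)^2\frac{dt}t+\int_\delta^{1/\delta}X(2t)^2\frac{dt}t
\le C\|G\|_w^2+\frac12\int_\delta^{1/\delta}X(t)^2\frac{dt}t .
\]
Absorbing the last term and letting $\delta\to0$, we get
$\int_0^\infty X(t)^2\,\frac{dt}t\lesssim\|G\|_w^2$. Since
$\int_0^\infty(d/t)^2e^{-2d/t}\,\frac{dt}t\le\frac14$, the Cauchy--Schwarz
inequality in $t$ shows that $\|H\|_w^2\le\frac14\int_0^\infty X(t)^2\,\frac{dt}t$.
\end{proof}

\section{Functions with bounded maximal function on a set}\label{sec:whitney}

In this section and the next we assume that $w\in A_2\cap RH_\sigma$ for some
finite $\sigma>s(n)$. This means that $\sigma'<2$ and
$\frac12-\frac1{2\sigma'}<\frac1n$, so we can fix $p$ with
\begin{equation}\label{eq:p}
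\sigma'<p<2,\qquad\frac1p-\frac1{2\sigma'}<\frac1n .
\end{equation}

\begin{prop}\label{prop:whitney}
Let $E\ne\emptyset$ be a closed subset of a ball $B$, and let
$d=\dist(\cdot,E)$.
\begin{enumerate}
\item[(a)] If $g\in L^2(w)$ and $M_pg\le1$ on $E$, then for all $\Phi\in H^1(w)$,
\[
|\langle g,\Phi\rangle_w|\lesssim
w(B)^{1/2}\,\big\|e^{d/r}(|\Phi|+d\,|\nabla\Phi|)\big\|_w .
\]
\item[(b)] If $f\in H^1(w)$ and $M_p(\nabla f)\le1$ on $E$, then
$f=c+f_0+d\,b$, where $c$ is a constant, $f_0$ is a Lipschitz function with
compact support, and
\[
\|\nabla f_0\|_w+\|e^{-d/r}b\|_w\lesssim w(B)^{1/2}.
\]
If $E$ is a single point, we may take $f_0=0$.
\end{enumerate}
\end{prop}

We first compare weighted and unweighted averages on one cube. Write
$\{g\}_Q=(\fint_Q|g|^p\,dx)^{1/p}$.

\begin{lemma}\label{lem:sobolev}
For every cube $Q$, all $f,\Phi\in H^1(w)$ and all measurable $g$,
\[
[f-f_Q]_Q\lesssim\ell(Q)\{\nabla f\}_Q,\qquad
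\fint_Q|g\Phi|\,dw\lesssim\{g\}_Q\big([\Phi]_Q+\ell(Q)[\nabla\Phi]_Q\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_k$, $k\ge0$, consist of the dyadic subcubes $Q'$ of $Q$ with
side $2^{-k}\ell(Q)$. By \eqref{eq:sets},
$w(Q')\lesssim2^{-kn/\sigma'}w(Q)$. Since $p<2$,
\[
\sum_{Q'\in\mathcal D_k}\{g\}_{Q'}^2
\le\Big(\sum_{Q'\in\mathcal D_k}\{g\}_{Q'}^p\Big)^{2/p}=2^{2kn/p}\{g\}_Q^2 .
\]
It follows from \eqref{eq:p} that
\begin{equation}\label{eq:sum}
\sum_{k\ge0}2^{-k}\Big(\sum_{Q'\in\mathcal D_k}w(Q')\{g\}_{Q'}^2\Big)^{1/2}
\lesssim w(Q)^{1/2}\{g\}_Q .
\end{equation}
Telescoping the dyadic averages and using the unweighted $L^1$ Poincar\'e
inequality, we have almost everywhere in $Q$
\begin{equation}\label{eq:tele}
|f-f_Q|\lesssim\ell(Q)\sum_{k\ge0}2^{-k}\sum_{Q'\in\mathcal D_k}
\mathbf 1_{Q'}\fint_{Q'}|\nabla f|\,dx .
\end{equation}
Taking $L^2(w)$ norms and applying \eqref{eq:sum} to $\nabla f$ proves the
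first inequality.

For the second, \eqref{eq:holder} gives
$\int_{Q'}|g|\,dw\lesssim w(Q')\{g\}_{Q'}$, $|\Phi_Q|\lesssim[\Phi]_Q$ and
$\fint_{Q'}|\nabla\Phi|\,dx\lesssim[\nabla\Phi]_{Q'}$. So \eqref{eq:tele},
applied to $\Phi$, yields
\[
\int_Q|g\Phi|\,dw\lesssim w(Q)\{g\}_Q[\Phi]_Q
+\ell(Q)\sum_{k\ge0}2^{-k}\sum_{Q'\in\mathcal D_k}
w(Q')\{g\}_{Q'}[\nabla\Phi]_{Q'} .
\]
Now use the Cauchy--Schwarz inequality in $Q'$ and \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:whitney}]
Decompose $\rn\setminus E$ into Whitney cubes $W$, so that $d_W=\dist(W,E)$
lies between $\diam W$ and $4\diam W$. Each $W$ is contained in a cube of
comparable size that meets $E$. On $W$ we have $d_W\le d\le2d_W$, and hence
\begin{equation}\label{eq:whit}
\sum_We^{-2d_W/r}w(W)\le\int e^{-d/r}\,dw\lesssim w(B).
\end{equation}

(a) We have $|g|\le1$ almost everywhere on $E$, and $\{g\}_W\lesssim1$ for
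every $W$. Let $\Psi=|\Phi|+d|\nabla\Phi|$. By Lemma~\ref{lem:sobolev},
\[
|\langle g,\Phi\rangle_w|\lesssim
w(E)^{1/2}\|\Phi\|_w+\sum_Ww(W)^{1/2}\|\Psi\mathbf 1_W\|_w .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:whit}, this is at most
$Cw(B)^{1/2}\|e^{d/r}\Psi\|_w$.

(b) Let $x\in E$. By the $L^1$ Poincar\'e inequality,
$|f_Q-f_{Q'}|\lesssim\ell(Q)$ for cubes $Q,Q'$ of comparable size that contain
$x$. So the averages $f_Q$ converge as $Q\ni x$ shrinks to $x$. Changing $f$
on a null set, we may assume that the limit is $f(x)$. Then
$|f(x)-f_Q|\lesssim\ell(Q)$ whenever $x\in E\cap Q$. It follows that $f|_E$ is
Lipschitz with constant $C(n)$ and, by Lemma~\ref{lem:sobolev}, that
\[
[f-f(x)]_Q\lesssim\ell(Q),\qquad x\in E\cap Q .
\]
Fix $x_0\in E$ and let $c=f(x_0)$. Extend $(f-c)|_E$ to a Lipschitz function
on $\rn$, and multiply it by a standard cutoff that equals $1$ on $B$ and is
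supported in $2B$. The result $f_0$ satisfies
$|\nabla f_0|\lesssim\mathbf 1_{2B}$, so $\|\nabla f_0\|_w\lesssim w(B)^{1/2}$.
If $E=\{x_0\}$ we take $f_0=0$.

The function $u=f-c-f_0$ vanishes on $E$. Let $b=u/d$ off $E$ and $b=0$ on
$E$. Given $W$, choose a cube $Q\supset W$ of comparable size and a point
$x\in E\cap Q$. Since $u=(f-f(x))-(f_0-f_0(x))$, we have
$[u]_W\lesssim[u]_Q\lesssim\ell(W)$, that is, $[b]_W\lesssim1$. The bound for
$b$ now follows from \eqref{eq:whit}.
\end{proof}

\section{Local estimates for the square root}\label{sec:local}

We keep $w$ and $p$ as in Section~\ref{sec:whitney} and suppose that
\eqref{eq:G} holds for some $q\ge2$. Let $S_r=(I-P_r)^n$. The following
estimate takes the place of the weak type inequalities used in~\cite{CMR}.

\begin{prop}\label{prop:local}
Let $f\in H^1(w)$ and $g=L^{1/2}f$. For every ball $B$ and every $\alpha>0$,
\[
\int_{B\cap\{M_pg\le\alpha\}}|\nabla S_rf|^2\,dw
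+\int_{B\cap\{M_p(\nabla f)\le\alpha\}}|S_rg|^2\,dw\lesssim\alpha^2w(B).
\]
\end{prop}

We begin with the estimates at a single scale.

\begin{lemma}\label{lem:single}
For every ball $B$ and all $g\in L^2(w)$ and $f\in H^1(w)$,
\[
[P_rg]_{B,q}+[T_rg]_{B,q}\lesssim\inf_BM_pg,\qquad
[T_rf]_{B,q}\lesssim r\inf_BM_p(\nabla f).
\]
\end{lemma}

\begin{proof}
Put $\Pi=P_{r/2}$. By \eqref{eq:G}, and by \eqref{eq:fks} with $a=b=q$,
\[
[\Pi u]_{B,q}+[r\nabla\Pi u]_{B,q}\lesssim N_B(u),\qquad u\in L^2(w).
\]
We have $P_r=\Pi^4$, $r\nabla P_r=(r\nabla\Pi)\Pi^3$ and
$r^2LP_r=\Pi(r^2L\Pi)\Pi^2$. So Lemma~\ref{lem:gaffney} gives
\begin{equation}\label{eq:single}
[P_rg]_{B,q}+[T_rg]_{B,q}\lesssim N_B(\Pi g)\lesssim N_B(g).
\end{equation}
Fix $x\in B$. We apply Proposition~\ref{prop:whitney} with $E=\{x\}$, noting
that $d$ differs from $\dist(\cdot,B)$ by at most $2r$ and that
$d\le re^{d/r}$.

Suppose that $M_pg(x)\le1$. For bounded $h$ with compact support, part (a) and
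Lemma~\ref{lem:gaffney} give
\[
|\langle\Pi g,h\rangle_w|\lesssim
w(B)^{1/2}\big\|e^{2d/r}(|\Pi^*h|+r|\nabla\Pi^*h|)\big\|_w
\lesssim w(B)^{1/2}\|e^{2d/r}h\|_w .
\]
Hence $N_B(\Pi g)\lesssim1$, and the first inequality follows by homogeneity.

Suppose that $M_p(\nabla f)(x)\le1$. By part (b), $N_B(f-c)\lesssim r$ for
some constant $c$. Apply \eqref{eq:single} to $f-c\chi_R$ and let
$R\to\infty$. Lemma~\ref{lem:conserv} and Fatou's lemma give
$[T_rf]_{B,q}\lesssim N_B(f-c)\lesssim r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We may take $\alpha=1$. Let $E$ be the domain of integration in the term being
estimated. It is compact, and we may assume that it is not empty.

Since $z^{-1/2}=\int_0^\infty(\pi s)^{-1/2}e^{-sz}\,ds$ for $\RE z>0$,
\[
(1-e^{-z})^n=z^{1/2}\int_0^\infty\kappa(s)e^{-sz}\,ds,\qquad
\kappa(s)=\frac1{\sqrt\pi}\sum_{0\le j<s}(-1)^j\binom nj(s-j)^{-1/2}.
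\]
The function $\kappa$ is locally integrable and equals $(\pi s)^{-1/2}$ on
$(0,1)$. For $s>n+1$ it is an $n$-th difference of $(\pi s)^{-1/2}$, so
$|\kappa(s)|\lesssim s^{-n-1/2}$. Thus
$S_r=rL^{1/2}\int_0^\infty\kappa(s)P_{r\sqrt s}\,ds$. Setting
$J_\delta=\frac2{\sqrt\pi}\int_\delta^rP_t\,dt$ for $0\le\delta<r$, we get
\begin{align*}
\nabla S_rf&=\nabla J_0g+\int_1^\infty\kappa(s)\,T_{r\sqrt s}\,g\,\frac{ds}{\sqrt s},
&T_t&=t\nabla P_t,\\
S_rg&=LJ_0f+\int_1^\infty\kappa(s)\,T_{r\sqrt s}\,f\,\frac{ds}{rs},
&T_t&=t^2LP_t .
\end{align*}
For $s\ge1$ we have $[\,\cdot\,]_B\lesssim s^{n/2}[\,\cdot\,]_{\sqrt sB}$, and
$\sqrt sB$ meets $E$. By Lemma~\ref{lem:single}, in each case the integral
over $(1,\infty)$ has $[\,\cdot\,]_B$-norm at most
$C\int_1^\infty|\kappa(s)|s^{(n-1)/2}\,ds<\infty$.

It remains to treat the terms with $J_0$. We have
$L^{1/2}J_\delta=\varphi(r^2L)-\varphi(\delta^2L)$, where
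$\varphi(z)=\frac2{\sqrt\pi}\int_0^1z^{1/2}e^{-t^2z}\,dt$ is bounded on
$\Sigma$ and tends to $0$ at the origin. By the functional calculus and
\eqref{eq:wkato},
\begin{equation}\label{eq:J}
\|\nabla J_\delta u\|_w\lesssim\|u\|_w,\qquad
\|LJ_\delta v\|_w\lesssim\|\nabla v\|_w,\qquad u\in L^2(w),\ v\in H^1(w),
\end{equation}
and $\nabla J_\delta g\to\nabla J_0g$ and $LJ_\delta f\to LJ_0f$ in $L^2(w)$
as $\delta\to0$. So it suffices to bound $\langle\nabla J_\delta g,G\rangle_w$
and $\langle LJ_\delta f,G\rangle_w$ by $Cw(B)^{1/2}$ when $\delta>0$,
$\|G\|_w=1$ and $G$ vanishes outside $E$. Let $d$, $F_t$ and $H$ be as in
Proposition~\ref{prop:square}, so that $\|H\|_w\lesssim1$.

In the first case $\langle\nabla J_\delta g,G\rangle_w=\langle g,\Phi\rangle_w$,
where $\Phi=\frac2{\sqrt\pi}\int_\delta^rF_t\,\frac{dt}t\in H^1(w)$. By
\eqref{eq:J}, $\|\Phi\|_w\lesssim1$. For $t\le r$ we have
$e^{d/r}-1\le\frac dte^{d/t}$, and therefore
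\[
(e^{d/r}-1)|\Phi|+e^{d/r}d\,|\nabla\Phi|\lesssim H .
\]
Proposition~\ref{prop:whitney}(a) now gives
$|\langle g,\Phi\rangle_w|\lesssim w(B)^{1/2}$.

In the second case $\langle LJ_\delta f,G\rangle_w=\langle f,\Phi\rangle_w$,
where $\Phi=\frac2{\sqrt\pi}\int_\delta^rF_t\,\frac{dt}{t^2}$, and
$e^{d/r}d\,|\Phi|\lesssim H$. By Lemma~\ref{lem:gaffney},
$\|e^{d/r}F_t\|_w\lesssim1$ for $t\le r$, so these $F_t$ are bounded in
$L^1(w)$. By Lemma~\ref{lem:conserv},
$\langle1,F_t\rangle_w=\lim_R\langle T_t\chi_R,G\rangle_w=0$. Hence
$\int\Phi\,dw=0$. Write $f=c+f_0+d\,b$ as in
Proposition~\ref{prop:whitney}(b). Then, by \eqref{eq:J},
\[
|\langle f,\Phi\rangle_w|
\le|\langle LJ_\delta f_0,G\rangle_w|+|\langle d\,b,\Phi\rangle_w|
\lesssim\|\nabla f_0\|_w+\|e^{-d/r}b\|_w\|H\|_w\lesssim w(B)^{1/2}.
\qedhere
\]
\end{proof}

\section{The gradient of the semigroup}\label{sec:gehring}

Here we check that \eqref{eq:G} always holds for some $q>2$, and we keep track
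of how $q$ depends on the data.

\begin{prop}\label{prop:gehring}
Given $\Theta\ge1$, there is $q=q(\Theta,n,\Lambda/\lambda)>2$ such that
\eqref{eq:G} holds whenever $[w]_{A_2}\le\Theta$, with
$C_q=C_q(\Theta,n,\lambda,\Lambda)$.
\end{prop}

We use Gehring's lemma for doubling measures in the following form
\cite[Theorem~3.3]{ZG}. Let $1<a<2<b$, $h\in L^2_\loc(w)$ and
$\psi\in L^b_\loc(w)$. Suppose that
$[h]_B\le C_0([h]_{2B,a}+[\psi]_{2B})$ for all balls $B$. Then there are
$q\in(2,b]$ and $C$, depending only on $n$, $a$, $b$, $C_0$ and the doubling
constant of $w$, such that $[h]_{B,q}\le C([h]_{2B}+[\psi]_{2B,q})$ for all
balls $B$.

\begin{proof}[Proof of Proposition~\ref{prop:gehring}]
Choose $a=a(\Theta,n)\in(1,2)$ such that $\frac{an}{n-1}\ge2$ and
$[w]_{A_a}\le C(\Theta,n)$, and let $b=\frac{2n}{n-1}$. Fix $B$ and $f$, and
set $u=P_{r/2}f$ and $\psi=r^{-1}|u|+\lambda^{-1}r|Lu|$. Both $u$ and
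$Lu=P_{r/\sqrt8}LP_{r/\sqrt8}f$ belong to $H^1(w)$. By \eqref{eq:fks} and
Lemma~\ref{lem:gaffney}, $\psi\in L^b_\loc(w)$ and
\begin{equation}\label{eq:psi}
[\nabla u]_{2B}+[\psi]_{2B,b}\lesssim r^{-1}N_B(f).
\end{equation}
Let $B'$ be any ball, $\rho$ its radius, and $\eta$ a standard cutoff between
$B'$ and $2B'$. Testing $Lu$ against $\eta^2(u-c)$, with $c$ constant, gives
Caccioppoli's inequality
\[
[\nabla u]_{B'}^2\le
C\big(\rho^{-2}[u-c]_{2B'}^2+\lambda^{-1}[Lu]_{2B'}[u-c]_{2B'}\big).
\]
If $\rho\le r$, take $c=u_{2B'}$ and use \eqref{eq:fks}. If $\rho>r$, take
$c=0$. Either way
\[
[\nabla u]_{B'}\le C_0\big([\nabla u]_{2B',a}+[\psi]_{2B'}\big),
\qquad C_0=C_0(\Theta,n,\Lambda/\lambda).
\]
Gehring's lemma and \eqref{eq:psi} now give \eqref{eq:G}.
\end{proof}

\section{Unweighted \texorpdfstring{$L^2$}{L2} Kato estimates}\label{sec:kato}

Both results of the introduction follow from the next proposition.

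\begin{prop}\label{prop:main}
Let $w\in A_2\cap A_a\cap RH_{s(n)}$, $a\ge1$, and suppose that \eqref{eq:G}
holds for some $q>2a$. Then \eqref{eq:kato} holds, with constants depending
only on $n$, $\lambda$, $\Lambda$, $a$, $q$, $C_q$ and the constants of $w$ in
these three classes.
\end{prop}

\begin{proof}
Choose $\sigma>s(n)$ with $w\in RH_\sigma$, and $p$ as in \eqref{eq:p}. Put
$\nu=q/a>2$.

\smallskip
\emph{Step 1: an a priori estimate.} Let $f\in H^1(w)$ and $g=L^{1/2}f$. Let
$(h,k,h_r)$ be either
\[
(\nabla f,\ g,\ \nabla S_rf)\qquad\text{or}\qquad(g,\ \nabla f,\ S_rg).
\]
We claim that
\begin{equation}\label{eq:apriori}
\|h\|_2\lesssim\|k\|_2\qquad\text{provided that }\|h\|_2<\infty .
\end{equation}

For $\alpha>0$ the set $\Omega=\{M_ph>\alpha\}$ is open and has finite
measure. Each Whitney cube $Q$ of $\Omega$ lies in a ball $B$ that meets
$\rn\setminus\Omega$ and satisfies $|B|\lesssim|Q|$. The operator $I-S_r$ is a
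linear combination of the $P_{\sqrt j\,r}$, $1\le j\le n$. So
Lemma~\ref{lem:single}, applied to the balls $\sqrt jB$, gives
$[h-h_r]_{B,q}\lesssim\alpha$. By \eqref{eq:holder},
$\fint_B|h-h_r|^\nu\,dx\lesssim\alpha^\nu$. Hence, for $K\ge1$,
\[
|\{x\in B:|h-h_r|>K\alpha\}|\lesssim K^{-\nu}|B| .
\]
Next let $\beta=K^{1-\nu}$. By Proposition~\ref{prop:local} and Chebyshev's
inequality, the set
\[
F=\{x\in B:|h_r|>K\alpha,\ M_pk\le\beta\alpha\}
\]
satisfies $w(F)\lesssim(\beta/K)^2w(B)=K^{-2\nu}w(B)$. By \eqref{eq:sets},
$|F|\lesssim K^{-\nu}|B|$. Since $|h|\le\alpha$ almost everywhere outside
$\Omega$, summing over $Q$ gives the good-$\lambda$ inequality
\[
|\{|h|>2K\alpha\}|\le CK^{-\nu}|\{M_ph>\alpha\}|+|\{M_pk>\beta\alpha\}| ,
\]
with $C$ independent of $K$. Integrate against $2\alpha\,d\alpha$ and use that
$M_p$ is bounded on $L^2(\rn)$:
\[
\|h\|_2^2\le CK^{2-\nu}\|h\|_2^2+CK^{2\nu}\|k\|_2^2 .
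\]
As $\nu>2$, a large $K$ gives \eqref{eq:apriori}.

\smallskip
\emph{Step 2: removing the finiteness assumption.} Let
$f\in H^1(w)\cap H^1(\rn)$. Then \eqref{eq:apriori} gives
$\|\nabla f\|_2\lesssim\|L^{1/2}f\|_2$ at once.

For the converse, note that $\|u\|_2^2=\int\fint_{B(x,t)}|u|^2\,dy\,dx$, and
that $\fint_B|u|^2\,dy\lesssim[u]_{B,q}^2$ by \eqref{eq:holder}. So
Lemma~\ref{lem:single} and the maximal theorem give
\[
\|t^2LP_tf\|_2\lesssim\|f\|_2,\qquad
\|\nabla P_tf\|_2\lesssim\|\nabla f\|_2,\qquad t>0 .
\]
By the first bound, for $\epsilon>0$ the integral
\[
L^{1/2}P_\epsilon f=\frac2{\sqrt\pi}\int_0^\infty LP_{\sqrt{t^2+\epsilon^2}}\,f\,dt
\]
converges absolutely in $L^2(\rn)$ as well as in $L^2(w)$. We may therefore
apply \eqref{eq:apriori} to $P_\epsilon f$, and obtain
\[
\|L^{1/2}P_\epsilon f\|_2\lesssim\|\nabla P_\epsilon f\|_2\lesssim\|\nabla f\|_2 .
\]
As $\epsilon\to0$, $L^{1/2}P_\epsilon f=P_\epsilon L^{1/2}f\to L^{1/2}f$ in
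$L^2(w)$, hence almost everywhere along a sequence. By Fatou's lemma,
$\|L^{1/2}f\|_2\lesssim\|\nabla f\|_2$. Since $H^1(w)\cap H^1(\rn)$ contains
$C_c^\infty$, both inequalities extend to $H^1(\rn)$ by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $a$ and $q$ with $2r_w<2a<q<q_+(L_w)$. Then $w\in A_a$ and \eqref{eq:G}
holds, so Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (2), take $q$ from Proposition~\ref{prop:gehring}, let
$\epsilon_0=\min\{\frac q2-1,\frac1{2n}\}$, and apply
Proposition~\ref{prop:main} with $a=1+\epsilon$. Part (1) is the case
$\epsilon=0$, $\Theta=[w]_{A_1}$.

For (3), let $w=|x|^{-\gamma}$. If $0\le\gamma<n/s(n)=\min\{2,\frac n2\}$,
then $w\in A_1\cap RH_{s(n)}$ and (1) applies. If $-\frac12\le\gamma<0$, then
$w$ lies in every reverse H\"older class, $[w]_{A_2}$ is at most some
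$\Theta=\Theta(n)$, and $w\in A_{1+\epsilon}$ as soon as $|\gamma|<n\epsilon$.
Let $\epsilon_0$ correspond to this $\Theta$ and put
$\epsilon_1=n\epsilon_0/2\le\frac14$. For $-\epsilon_1<\gamma<0$, part (2)
applies with $\epsilon=\epsilon_0/2$.
\end{proof}

\begin{remark}
The reverse H\"older hypothesis enters only through Lemma~\ref{lem:sobolev}.
The condition $\sigma>2$ lets us pair a function in $L^p(dx)$, $p<2$, with
$w$, and the condition $\sigma>n/2$ makes the series \eqref{eq:sum} converge.
The gain over \eqref{eq:old} comes from using this lemma, which involves two
measures, in place of Sobolev inequalities for the single measure $dw$.
\end{remark}

\end{document}
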